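\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ip}[thm]{Inverse Problem}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A direct proof of the spectral data characterization\\[0.1cm] for the Sturm-Liouville operator with a singular potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We give a short proof of the necessary and sufficient conditions on the spectral data of the Sturm-Liouville operator with a potential in $W_2^{-1}$, self-adjoint or not. The Lagrange identity is derived directly from a convolution equation with a square integrable kernel, and the potential is read off from this identity. We use neither approximation by regular potentials nor the inverse spectral theory of such potentials.

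\medskip

{\bf Keywords:} inverse spectral problems; Sturm-Liouville operator; singular potential; spectral data characterization; Lagrange identity.

\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B24 34L40 45E10

\vspace{1cm}

\section{Introduction}

This paper is about the characterization of the spectral data of Sturm-Liouville operators. For regular potentials, the question goes back to Gelfand and Levitan \cite{GL51}, and the answer can be found in \cite{FY01}. The answer is also known for distribution potentials of the class $W_2^{-1}$, but the existing proofs are long. We give a short and self-contained one.

Let $\sigma \in L_2(0, \pi)$ be a complex-valued function, and let $H \in \mathbb C$. Following Savchuk and Shkalikov \cite{SS99}, we interpret the expression $-y'' + \sigma' y$ by means of the {\it quasi-derivative} $y^{[1]} := y' - \sigma y$. Denote by $L = L(\sigma, H)$ the boundary value problem
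\begin{gather} \label{eqv}
-(y^{[1]})' - \sigma y' = \la y, \quad x \in (0, \pi), \\ \label{bc}
y^{[1]}(0) = 0, \quad y^{[1]}(\pi) + H y(\pi) = 0,
\end{gather}
where $y$ and $y^{[1]}$ are absolutely continuous on $[0, \pi]$. The problem is {\it self-adjoint} if $\sigma$ and $H$ are real.

Let $\vv(x, \la)$ solve \eqref{eqv} with $\vv(0, \la) = 1$, $\vv^{[1]}(0, \la) = 0$. The eigenvalues $\{ \la_n \}_{n \ge 0}$ of $L$ are the zeros of the entire function $\Delta(\la) := \vv^{[1]}(\pi, \la) + H \vv(\pi, \la)$. We write $L \in \mathcal V$ if all these zeros are simple. In that case the {\it weight numbers}
$$
\al_n := \left( \int_0^{\pi} \vv^2(x, \la_n) \, dx \right)^{-1}
$$
are well defined, and the pairs $\{ \la_n, \al_n \}_{n \ge 0}$ form the {\it spectral data} of $L$. The order of any finite number of these pairs is immaterial.

\begin{ip} \label{ip:1}
Recover $\sigma$ and $H$ from the spectral data.
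\end{ip}

Our goal is a simpler proof of the two main theorems of Bondarenko \cite{Bon21}, which say exactly when Inverse Problem~\ref{ip:1} is solvable. They are Theorem~\ref{thm:nsc} (the self-adjoint case) and Theorem~\ref{thm:nsc2} (the non-self-adjoint case) below, with unchanged hypotheses and conclusions.

In the self-adjoint case, the characterization is due to Hryniv and Mykytyuk \cite{HM03}, who gave the details for the Dirichlet conditions. Another approach was developed by Savchuk and Shkalikov \cite{SS05, SS10}, and one can pass between boundary conditions by the Darboux transformations of Guliyev \cite{Gul19}. Complex potentials were studied by Albeverio, Hryniv, and Mykytyuk \cite{AHM08} for the Dirichlet conditions, and in \cite{Bon21} for the conditions \eqref{bc}. In both \cite{HM03} and \cite{Bon21}, sufficiency is proved in four stages. One truncates the data, solves the truncated problem by the classical theory, proves that the resulting potentials converge, and identifies the limit by a continuity theorem for the direct problem.

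Our proof has none of these stages. The data define an even function $f \in L_2(-2\pi, 2\pi)$. For each $x$, we take the even solution $y$ of the equation
$$
y(t) + \int_{-x}^x f(t - s) y(s) \, ds = \cos \sqrt{\la}\, t
$$
and put $\psi_{\la}(x) := y(x)$. One differentiation and one integration by parts give the Lagrange identity
$$
(\la - \mu) \int_0^x \psi_{\la} \psi_{\mu} \, dt = \psi_{\la} \psi_{\mu}' - \psi_{\la}' \psi_{\mu}.
$$
It contains only first derivatives, so no smoothness of $f$ is needed. For a fixed $\mu$ such that $\psi_{\mu}$ has no zeros, this identity is equation \eqref{eqv} in integrated form. The necessity part is also shortened: Gronwall's inequality replaces the construction of the transformation operator by iterated kernels in \cite{HM04, Bon21}.

Several ingredients are borrowed. Generating a differential equation by a family of truncated convolution equations is Krein's idea \cite{Kr54}. It was applied to rough coefficients in \cite{AHM05, MT10}. There the whole convolution operator has to be invertible, whereas we only have invertibility on even functions. Formula \eqref{kernel} below is the familiar expression for the reproducing kernel of a de Branges space, which underlies Remling's approach \cite{Rem02}. The kernel $F$ and the factorization \eqref{fact} come from the Gelfand-Levitan theory, in the form given in \cite{HM03}. The Riccati substitution \eqref{defsi} and the use of the Paley-Wiener Theorem for transformation operators are also standard. What we have not found in the literature is the direct derivation of the Lagrange identity for a complex $f \in L_2$ (Lemma~\ref{lem:key}) and the resulting proof of sufficiency.

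Section~2 treats the direct problem. In Section~3, we factorize the operator built from the spectral data and deduce uniqueness. In Section~4, the main equation of \cite{Bon21} is reduced to the convolution equation, and the Lagrange identity is proved. Section~5 contains the main theorems and a reconstruction algorithm, whose formulas differ from those of \cite{Bon21}. The Appendix justifies a rule for differentiating integrals.

\section{Preliminaries}

We use the following {\bf notations}:

\begin{itemize}
\item $\la = \rho^2$, $\rho_n := \sqrt{\la_n}$ with $\arg \rho_n \in [-\tfrac{\pi}{2}, \tfrac{\pi}{2})$, $\eps_n := \rho_n - n$, $\vv_n := \vv(\cdot, \la_n)$.
\item $L_2 := L_2(0, \pi)$ with the norm $\| \cdot \|$, and $W := W_2^1[0, \pi]$.
\item $(y, z)_x := \int_0^x y z \, dt$, without complex conjugation, and $(y, z) := (y, z)_{\pi}$. The transpose of an operator $A$ with respect to $(\cdot, \cdot)$ is $A^T$. ``Invertible'' means ``boundedly invertible''.
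\item $c_{\la}(t) := \cos \rho t$, $v_n(t) := \cos \rho_n t$, $e_n(t) := \cos nt$.
\item $\tilde \al_0 := 1/\pi$ and $\tilde \al_n := 2/\pi$ for $n \ge 1$, so that $y = \sum_n \tilde \al_n (y, e_n) e_n$ for $y \in L_2$.
\end{itemize}

Only textbook results are used without proof. Among them are the following two. An entire function of exponential type at most $a$ that is square integrable on $\mathbb R$ is the Fourier transform of a function from $L_2(-a, a)$ (Paley-Wiener). If $K$ is a Volterra operator with a square integrable kernel, then $I + K$ is invertible, and $(I + K)^{-1} - I$ is an operator of the same kind.

We record two elementary estimates. If $\{ \eps_n \}$ is bounded, then
\begin{equation} \label{difcos}
v_n(t) - e_n(t) = -\eps_n t \sin nt + O(|\eps_n|^2), \quad |t| \le 2\pi.
\end{equation}
Since $\int_0^x \cosh^2 st \, dt \le s^{-1} \cosh^2 sx$ for $s > 0$, we have
\begin{equation} \label{cosh}
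|(k, c_{\mu})_x| \le |\mu|^{-1/4} \| k \| \, c_{\mu}(x), \quad k \in L_2, \quad \mu < 0.
\end{equation}

For solutions $y$, $z$ of \eqref{eqv} with the parameters $\la$, $\mu$, we have $(y z^{[1]} - y^{[1]} z)' = (\la - \mu) y z$. Hence
\begin{equation} \label{green}
(\la - \mu) \bigl( \vv(\cdot, \la), \vv(\cdot, \mu) \bigr) = \vv(\pi, \la) \Delta(\mu) - \Delta(\la) \vv(\pi, \mu).
\end{equation}
In particular,
\begin{equation} \label{orth}
(\vv_n, \vv_k) = 0 \quad (\la_n \ne \la_k), \qquad (\vv_n, \vv_n) = -\Delta'(\la_n) \vv_n(\pi).
\end{equation}
Here $\vv_n(\pi) \ne 0$, since otherwise $\vv_n^{[1]}(\pi) = 0$ as well. So $\la_n$ is simple if and only if $(\vv_n, \vv_n) \ne 0$. In the self-adjoint case, \eqref{green} with $\la = \la_n$, $\mu = \overline{\la_n}$ shows that $\la_n$ is real. Then $\vv_n$ is real, and so $L \in \mathcal V$ and $\al_n > 0$.

\begin{thm} \label{thm:trans}
There exist a measurable kernel $K(x, t)$, $0 < t < x \le \pi$, with $\sup_x \| K(x, \cdot) \|_{L_2(0, x)} < \iy$, and a function $N \in L_2$ such that
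\begin{gather} \label{transK}
\vv(x, \la) = \cos \rho x + \int_0^x K(x, t) \cos \rho t \, dt, \\ \label{transD}
\Delta(\la) = -\rho \sin \rho \pi + \rho \varkappa(\rho) + \Delta(0), \quad \varkappa(\rho) := \int_0^{\pi} N(t) \sin \rho t \, dt.
\end{gather}
\end{thm}

\begin{proof}
Let $|\rho| \ge 1$, and put
$$
Y := \begin{bmatrix} \vv \\ \vv^{[1]}/\rho \end{bmatrix}, \quad
E(x) := \begin{bmatrix} \cos \rho x & \sin \rho x \\ -\sin \rho x & \cos \rho x \end{bmatrix}, \quad
P := \begin{bmatrix} \sigma & 0 \\ -\sigma^2/\rho & -\sigma \end{bmatrix}.
$$
Let $Y_0$ be the first column of $E$. Variation of constants turns \eqref{eqv} into
$$
Y(x) = Y_0(x) + \int_0^x E(x - t) P(t) Y(t) \, dt.
$$
In the Euclidean operator norm, $|E(x)| = \exp(|\mathrm{Im}\, \rho| x)$ and $|P| \le |\sigma| + |\sigma|^2 \in L_1(0, \pi)$. So Gronwall's inequality gives $|Y(x)| \le C \exp(|\mathrm{Im}\, \rho| x)$.

For real $\rho \ge 1$, the difference $Z := Y - Y_0$ satisfies
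$$
Z(x) = \int_0^x \sigma(t) Y_0(x - 2t) \, dt + O(\rho^{-1}) + \int_0^x E(x - t) P(t) Z(t) \, dt.
$$
Let $g(x)$ be the norm of $Z(x)$, as a function of $\rho$, in $L_2(1, r)$. Plancherel's Theorem and Minkowski's inequality yield
$$
g(x) \le C + \int_0^x (|\sigma| + |\sigma|^2) g \, dt,
$$
where $C$ is independent of $x$ and $r$. By Gronwall's inequality again, $Z(x)$ is bounded in $L_2(1, \iy)$ uniformly in $x$.

Thus the even entire function $\vv(x, \rho^2) - \cos \rho x$ has type at most $x$ and is bounded in $L_2(\mathbb R)$ uniformly in $x$. The odd entire function $(\Delta(\rho^2) - \Delta(0))/\rho + \sin \rho \pi$ has type at most $\pi$ and lies in $L_2(\mathbb R)$. The Paley-Wiener Theorem gives \eqref{transK} and \eqref{transD}. The kernel can be chosen measurable, because its cosine coefficients $\vv(x, n^2) - \cos nx$ are continuous in $x$.
\end{proof}

We denote the Volterra operator with this kernel also by $K$, and put $V := I + K$. Thus $\vv(\cdot, \la) = V c_{\la}$.

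\begin{lem} \label{lem:asympt}
The spectral data of $L \in \mathcal V$, numbered in the order of nondecreasing $|\la_n|$, satisfy
\begin{equation} \label{asympt}
\{ \rho_n - n \} \in l_2, \qquad \{ \al_n - 2/\pi \} \in l_2.
\end{equation}
\end{lem}

\begin{proof}
By the Riemann-Lebesgue Lemma, $\varkappa(\rho)$ and $\varkappa'(\rho)$ are $o(\exp(|\mathrm{Im}\, \rho| \pi))$ as $|\rho| \to \iy$. At a distance at least $\de$ from the integers, $|\sin \rho \pi| \ge C_{\de} \exp(|\mathrm{Im}\, \rho| \pi)$. Compare $\Delta$ with $-\rho \sin \rho \pi$ by Rouch\'e's Theorem. For large $n$, it has $n + 1$ zeros in the disk $|\la| < (n + 1/2)^2$, and one of them satisfies $|\rho - n| < \de$. Hence $\eps_n \to 0$. The equation $\Delta(\la_n) = 0$ now reads
$$
(-1)^n \sin \pi \eps_n = \varkappa(n) + o(\eps_n) + O(1/n).
$$
Since $\{ \varkappa(n) \} \in l_2$, we get $\{ \eps_n \} \in l_2$.

Next, $\vv_n - e_n = V(v_n - e_n) + K e_n$. The norms of these functions form an $l_2$-sequence, by \eqref{difcos} and because $K$ is a Hilbert-Schmidt operator. Therefore $\{ (\vv_n, \vv_n) - \pi/2 \} \in l_2$.
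\end{proof}

The next lemma is known (see \cite{HV01}). We prove it by the classical argument that a system of this kind is either minimal or complete.

\begin{lem} \label{lem:basis}
Let $\la_n$, $n \ge 0$, be any distinct complex numbers with $\{ \eps_n \} \in l_2$. Then $T a := \sum_n a_n v_n$ is an isomorphism of $l_2$ onto $L_2$.
\end{lem}

\begin{proof}
By \eqref{difcos}, $T$ is a Hilbert-Schmidt perturbation of the isomorphism $a \mapsto \sum_n a_n e_n$. So it has closed range, and it is injective if and only if it is surjective. Suppose that $T a = 0$ and $a \ne 0$. For $\mu \notin \{ \la_n \}$, consider the bounded operator in $L_2$ that takes $g$ to the solution of $y'' + \mu y = g$, $y(0) = y'(0) = 0$. It takes $v_n$ to $(v_n - c_{\mu})/(\mu - \la_n)$. Applying it to $Ta = 0$, we get
$$
\left( \sum_n \frac{a_n}{\mu - \la_n} \right) c_{\mu} = \sum_n \frac{a_n}{\mu - \la_n} v_n.
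$$
The factor on the left is a meromorphic function with at least one pole, so its zeros are isolated. Hence the range of $T$ contains $c_{\mu}$ for a dense set of $\mu$, and therefore it contains every $e_n$. Thus $T$ is surjective and so injective, a contradiction.
\end{proof}

\section{Uniqueness}

With any numbers $\{ \la_n, \al_n \}_{n \ge 0}$ satisfying \eqref{asympt}, we associate the bounded operator
\begin{equation} \label{defU}
U y := \sum_{n = 0}^{\iy} \al_n (y, v_n) v_n, \quad y \in L_2.
\end{equation}
If these numbers are the spectral data of $L \in \mathcal V$, then \eqref{orth} gives
$$
U V^T V v_k = \sum_n \al_n (\vv_k, \vv_n) v_n = v_k, \quad k \ge 0.
$$
By Lemma~\ref{lem:basis}, $U V^T V = I$, that is,
\begin{equation} \label{fact}
U = V^{-1} (V^T)^{-1}.
\end{equation}
This formula will give the necessity of the solvability condition in Section~4. It also yields the uniqueness theorem of \cite{Bon21}, which the proofs of the main theorems do not use.

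\begin{thm} \label{thm:uniq}
Two problems $L(\sigma, H)$ and $L(\hat \sigma, \hat H)$ of the class $\mathcal V$ with the same spectral data coincide.
\end{thm}

\begin{proof}
By \eqref{fact}, $\hat V V^{-1} - I = (\hat V^T)^{-1} V^T - I$. The kernel of the left-hand side vanishes above the diagonal, and that of the right-hand side vanishes below it. Hence $\hat V = V$ and $\hat \vv = \vv$. By \eqref{cosh} and \eqref{transK}, $u := \vv(\cdot, \mu)$ has no zeros for some $\mu < 0$. The difference $w := (\sigma - \hat \sigma) u$ of its two quasi-derivatives satisfies $w' = (u'/u) w$ and $w(0) = 0$. So $w = 0$ and $\sigma = \hat \sigma$. Finally, $H = -\vv_0^{[1]}(\pi)/\vv_0(\pi) = \hat H$.
\end{proof}

\section{Main equation}

In this section, $\{ \la_n, \al_n \}_{n \ge 0}$ are arbitrary complex numbers satisfying \eqref{asympt}. We first recall the operator from the main equation of \cite{Bon21}. Put $\rho_{n0} := \rho_n$, $\rho_{n1} := n$, $\al_{n0} := \al_n$, $\al_{n1} := \tilde \al_n$. Let $B$ be the Banach space of sequences $b = \{ b_{ni} \}_{n \ge 0, \, i = 0, 1}$ for which
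$$
|b_{n0}| \le M, \quad |b_{n0} - b_{n1}| \le M |\eps_n|, \quad n \ge 0,
$$
with some $M$. The least such $M$ is the norm of $b$. For $x \in [0, \pi]$, define
\begin{equation} \label{defR}
(\tilde R(x) b)_{ni} := \sum_{k = 0}^{\iy} \sum_{j = 0}^1 (-1)^j \al_{kj} b_{kj} \int_0^x \cos \rho_{ni} t \, \cos \rho_{kj} t \, dt.
\end{equation}
The main equation of \cite{Bon21} is a linear equation in $B$ with the operator $I + \tilde R(x)$.

For $b \in B$, consider the series
$$
S b := \sum_{k = 0}^{\iy} (\al_k b_{k0} v_k - \tilde \al_k b_{k1} e_k) = \sum_{k = 0}^{\iy} \al_k b_{k0} (v_k - e_k) + \sum_{k = 0}^{\iy} (\al_k b_{k0} - \tilde \al_k b_{k1}) e_k.
$$
The sequences $\{ \al_k b_{k0} \eps_k \}$ and $\{ \al_k b_{k0} - \tilde \al_k b_{k1} \}$ have $l_2$-norms at most $C \| b \|_B$. So, by \eqref{difcos}, the series converges in $L_2(-2\pi, 2\pi)$, and $S$ is bounded. Taking $b_{kj} \equiv 1/2$, we obtain the even function
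\begin{equation} \label{deff}
f(t) := \frac{1}{2} \sum_{k = 0}^{\iy} (\al_k \cos \rho_k t - \tilde \al_k \cos kt), \quad f \in L_2(-2\pi, 2\pi).
\end{equation}
Introduce the symmetric kernels
$$
F(t, s) := f(t - s) + f(t + s), \quad G(t, s) := f(t - s) - f(t + s),
$$
and the Hilbert-Schmidt operators in $L_2$
$$
(F_x y)(t) := \int_0^x F(t, s) y(s) \, ds, \quad (G_x y)(t) := \int_0^x G(t, s) y(s) \, ds, \quad 0 < t < \pi.
$$
Since $F(t, s) = \sum_k (\al_k v_k(t) v_k(s) - \tilde \al_k e_k(t) e_k(s))$, we have
\begin{equation} \label{FU}
F_x y = \sum_{k = 0}^{\iy} \bigl( \al_k (y, v_k)_x v_k - \tilde \al_k (y, e_k)_x e_k \bigr), \qquad I + F_{\pi} = U.
\end{equation}

\begin{lem} \label{lem:equiv}
The operator $I + \tilde R(x)$ is invertible in $B$ if and only if $I + F_x$ is invertible in $L_2$.
\end{lem}

\begin{proof}
Put $(Q y)_{n0} := (y, v_n)_x$ and $(Q y)_{n1} := (y, e_n)_x$. By \eqref{difcos}, $Q$ is bounded from $L_2$ to $B$. Regard $S$ as an operator from $B$ to $L_2$. Then \eqref{defR} and \eqref{FU} say that $\tilde R(x) = QS$ and $F_x = SQ$. If $I + QS$ is invertible, then $I - S (I + QS)^{-1} Q$ is the inverse of $I + SQ$. The converse is symmetric.
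\end{proof}

\begin{lem} \label{lem:solve}
The operator $I + F_x$ is invertible for all $x \in [0, \pi]$ in each of the following cases:

\smallskip

(a) $\{ \la_n, \al_n \}$ are the spectral data of a problem $L \in \mathcal V$;

\smallskip

(b) the numbers $\la_n$ are real and distinct, and $\al_n > 0$.
\end{lem}

\begin{proof}
By the Fredholm alternative, it suffices to prove injectivity. Let $y + F_x y = 0$. Put $z := y$ on $(0, x)$ and $z := 0$ on $(x, \pi)$. Then $F_x y = F_{\pi} z$, so $Uz = 0$ on $(0, x)$, and it is enough to show that $z = 0$.

(a) By \eqref{fact}, $V U z = (V^T)^{-1} z$. By triangularity, the left-hand side vanishes on $(0, x)$ and the right-hand side vanishes on $(x, \pi)$. Hence $z = 0$.

(b) The functions $v_n$ are real, so $0 = (Uz, \bar z) = \sum_n \al_n |(z, v_n)|^2$. By Lemma~\ref{lem:basis}, $z = 0$.
\end{proof}

We come to the central step. It uses nothing about $f$ except that it is even and square integrable.

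\begin{lem} \label{lem:key}
Suppose that $I + F_x$ is invertible in $L_2$ for all $x \in [0, \pi]$, and put
$$
y_{x, \la} := (I + F_x)^{-1} c_{\la}, \qquad k_x := -(I + F_x)^{-1} F(\cdot, x).
$$
Then $\sup_x \| k_x \| < \iy$ and $y_{x, \la} \in W$. The function $\psi_{\la}(x) := y_{x, \la}(x)$ belongs to $W$, and for all $\la, \mu \in \mathbb C$,
\begin{gather} \label{reppsi}
\psi_{\la}(x) = c_{\la}(x) + (k_x, c_{\la})_x, \\ \label{kernel}
(\psi_{\la}, \psi_{\mu})_x = (y_{x, \la}, c_{\mu})_x, \\ \label{lagr}
(\la - \mu) (\psi_{\la}, \psi_{\mu})_x = \psi_{\la}(x) \psi_{\mu}'(x) - \psi_{\la}'(x) \psi_{\mu}(x) \quad \text{a.e.}
\end{gather}
\end{lem}

\begin{proof}
We write $y_x$ for $y_{x, \la}$, and $y_x'$ for its derivative in $t$. The Leibniz rule is used twice below, in the form given in Lemma~\ref{lem:leib}.

\smallskip

{\it Step 1: continuity.} Translations are continuous in $L_2$, so $F(\cdot, x)$ and $G(\cdot, x)$ are continuous $L_2$-valued functions of $x$. The operators $F_x$ and $G_x$ are norm-continuous in $x$. Hence $k_x$ is continuous in $L_2$, and so bounded. If $y \in W$ is extended evenly, then $(F_x y)(t) = \int_{t - x}^{t + x} f(s) y(t - s) \, ds$, and the Leibniz rule gives
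\begin{equation} \label{comm}
(F_x y)' = G_x y' - y(x) G(\cdot, x).
\end{equation}
Therefore $F_x$ is compact and norm-continuous in $x$ also as an operator in $W$. Being injective, $I + F_x$ is invertible in $W$. So $x \mapsto y_x$ is continuous in $W$. In particular, $y_x(t)$ is jointly continuous.

\smallskip

{\it Step 2: proof of \eqref{reppsi} and \eqref{kernel}.} The operator $F_x$, and hence $(I + F_x)^{-1}$, is symmetric with respect to $(\cdot, \cdot)_x$. So the equation for $y_x$ at $t = x$ gives
$$
\psi_{\la}(x) = c_{\la}(x) - (F(\cdot, x), y_x)_x = c_{\la}(x) + (k_x, c_{\la})_x.
$$
Subtracting the equations for $y_{x + h}$ and $y_x$, we get
$$
(I + F_x)(y_{x + h} - y_x) = -\int_x^{x + h} y_{x + h}(s) F(\cdot, s) \, ds.
$$
Hence $x \mapsto y_x$ is continuously differentiable in $L_2$, with the derivative $\psi_{\la}(x) k_x$. Consequently,
$$
\frac{d}{dx} (y_x, c_{\mu})_x = \psi_{\la}(x) \bigl( c_{\mu}(x) + (k_x, c_{\mu})_x \bigr) = \psi_{\la}(x) \psi_{\mu}(x),
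$$
which proves \eqref{kernel}.

\smallskip

{\it Step 3: the derivative of $\psi_{\la}$.} Extend $y_x$ and $k_x$ evenly, so that $y_x'$ is odd. Then
$$
\psi_{\la}(x) = c_{\la}(x) - \int_0^{2x} f(s) y_x(x - s) \, ds.
$$
By the Leibniz rule, $\psi_{\la} \in W$ and
\begin{equation} \label{dpsi}
\psi_{\la}' = \chi_{\la} - \theta \psi_{\la},
\end{equation}
where
$$
\chi_{\la}(x) := c_{\la}'(x) - (G(\cdot, x), y_{x, \la}')_x, \qquad \theta(x) := 2 f(2x) + (F(\cdot, x), k_x)_x.
$$
Note that $\theta$ does not depend on $\la$.

\smallskip

{\it Step 4: proof of \eqref{lagr}.} Fix $x$, and put $y := y_{x, \la}$, $z := y_{x, \mu}$, $D := (\psi_{\la}, \psi_{\mu})_x$. By \eqref{kernel}, $D = (c_{\la}, z)_x$. By \eqref{comm}, $c_{\la}' = y' + G_x y' - \psi_{\la}(x) G(\cdot, x)$. Since $c_{\la}'(0) = 0$, integration by parts yields
\begin{align*}
\la D = -(c_{\la}'', z)_x & = (c_{\la}', z')_x - c_{\la}'(x) \psi_{\mu}(x) \\
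& = (y' + G_x y', z')_x - \psi_{\la}(x) (G(\cdot, x), z')_x - c_{\la}'(x) \psi_{\mu}(x).
\end{align*}
The first term on the last line is symmetric in $y$ and $z$. Interchanging $\la$ and $\mu$ and subtracting, we obtain
$$
(\la - \mu) D = \psi_{\la}(x) \chi_{\mu}(x) - \chi_{\la}(x) \psi_{\mu}(x).
$$
By \eqref{dpsi}, this is \eqref{lagr}, because the terms with $\theta$ cancel.
\end{proof}

\section{Necessary and sufficient conditions}

We begin with the self-adjoint case.

\begin{thm} \label{thm:nsc}
Numbers $\{ \la_n, \al_n \}_{n \ge 0}$ are the spectral data of a problem $L(\sigma, H)$ with real $\sigma \in L_2$ and real $H$ if and only if

\smallskip

(i) the numbers $\la_n$ are real and distinct, and $\al_n > 0$;

\smallskip

(ii) the relations \eqref{asympt} hold.
\end{thm}

The next two lemmas serve both main theorems. In them, $\{ \la_n, \al_n \}_{n \ge 0}$ are complex numbers satisfying \eqref{asympt}, the $\la_n$ are distinct, and $I + F_x$ is invertible for all $x \in [0, \pi]$. By \eqref{cosh} and \eqref{reppsi}, we can fix $\mu < 0$ such that $u := \psi_{\mu}$ has no zeros on $[0, \pi]$. Put
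\begin{equation} \label{defsi}
p := \frac{u'}{u}, \qquad r(x) := \int_0^x (p^2 + \mu) \, dt, \qquad \sigma := p + r.
\end{equation}
Since $u \in W$, we have $\sigma \in L_2$.

\begin{lem} \label{lem:ode}
For this $\sigma$, the solution $\vv(\cdot, \la)$ equals $\psi_{\la}$ for every $\la$.
\end{lem}

\begin{proof}
Write $\psi = \psi_{\la}$. By \eqref{reppsi}, $\psi(0) = 1$. Dividing \eqref{lagr} by $u$, we get
$$
w := \psi' - p \psi = \frac{\mu - \la}{u} \int_0^x u \psi \, dt.
$$
So $w$ is absolutely continuous, $w(0) = 0$, and $w' = (\mu - \la) \psi - p w$. Therefore $\psi^{[1]} = w - r \psi$ is absolutely continuous, $\psi^{[1]}(0) = 0$, and
$$
(\psi^{[1]})' = (\mu - \la) \psi - p (\psi' - p \psi) - (p^2 + \mu) \psi - r \psi' = -\sigma \psi' - \la \psi.
$$
This is equation \eqref{eqv}.
\end{proof}

By \eqref{reppsi}, $\vv_m(\pi) = \cos \rho_m \pi + (k_{\pi}, v_m) = (-1)^m + o(1)$ as $m \to \iy$. Fix $m$ with $\vv_m(\pi) \ne 0$, and put
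\begin{equation} \label{defH}
H := -\vv_m^{[1]}(\pi)/\vv_m(\pi).
\end{equation}

\begin{lem} \label{lem:sd}
The problem $L(\sigma, H)$ belongs to $\mathcal V$ and has the spectral data $\{ \la_n, \al_n \}_{n \ge 0}$.
\end{lem}

\begin{proof}
By \eqref{FU}, \eqref{defU}, and \eqref{kernel},
\begin{equation} \label{expand}
c_{\la} = U y_{\pi, \la} = \sum_{k = 0}^{\iy} \al_k \bigl( \vv(\cdot, \la), \vv_k \bigr) v_k,
\end{equation}
with coefficients in $l_2$. For $\la = \la_n$, the left-hand side is $v_n$, so Lemma~\ref{lem:basis} gives
$$
\al_k (\vv_n, \vv_k) = \de_{nk}.
$$
By \eqref{defH}, $\Delta(\la_m) = 0$. Applying \eqref{green} to $\la_n$ and $\la_m$, we get $\Delta(\la_n) \vv_m(\pi) = 0$. Thus every $\la_n$ is an eigenvalue. Since $\al_n (\vv_n, \vv_n) = 1$, it is simple and its weight number is $\al_n$. If $\la$ were any other eigenvalue, then by \eqref{green} all the coefficients in \eqref{expand} would vanish. This is impossible, as $c_{\la} \ne 0$.
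\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsc}]
The necessity of (i) was shown after \eqref{orth}, and that of (ii) is Lemma~\ref{lem:asympt}. Conversely, let (i) and (ii) hold. By Lemma~\ref{lem:solve}(b), the operators $I + F_x$ are invertible, so Lemma~\ref{lem:sd} applies. The function $f$ is real, hence so are $u$ and $\sigma$. Since $\la_m$ is real, $H$ is real too.
\end{proof}

The construction above, together with Theorem~\ref{thm:uniq}, gives the following procedure for Inverse Problem~\ref{ip:1}.

\begin{alg} \label{alg:1}
Suppose that the spectral data of a problem $L \in \mathcal V$ are known.
\begin{enumerate}
\item Form the function $f$ by \eqref{deff}.
\item For each $x \in [0, \pi]$, solve the equation $y + F_x y = c_{\mu}$ and put $u(x) := y(x)$. Here $\mu < 0$ is any fixed number for which $u$ has no zeros; all $\mu < 0$ of large modulus are suitable.
\item Compute $\sigma$ by \eqref{defsi}, and then $H$ by \eqref{defH}.
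\end{enumerate}
\end{alg}

It remains to treat complex $\sigma$ and $H$.

\begin{thm} \label{thm:nsc2}
Complex numbers $\{ \la_n, \al_n \}_{n \ge 0}$ are the spectral data of a problem $L(\sigma, H) \in \mathcal V$ if and only if

\smallskip

(i) the numbers $\la_n$ are distinct, and $\al_n \ne 0$;

\smallskip

(ii) the relations \eqref{asympt} hold;

\smallskip

(iii) the operator $I + \tilde R(x)$ is invertible in $B$ for every $x \in [0, \pi]$.
\end{thm}

\begin{proof}
For $L \in \mathcal V$, condition (i) holds by definition, (ii) is Lemma~\ref{lem:asympt}, and (iii) follows from Lemmas~\ref{lem:solve}(a) and~\ref{lem:equiv}. Conversely, let (i)--(iii) hold. By Lemma~\ref{lem:equiv}, the operators $I + F_x$ are invertible, and Lemma~\ref{lem:sd} gives the required problem.
\end{proof}

\section{Appendix}

Here we justify the Leibniz rule used in Lemma~\ref{lem:key}. Step~1 is the case where $y_{\xi} = y$ is constant, $a(\xi) = \xi - x$, and $b(\xi) = \xi + x$. Step~3 is the case $a(\xi) = 0$, $b(\xi) = 2\xi$.

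\begin{lem} \label{lem:leib}
Let $f \in L_2(-2\pi, 2\pi)$, and let $a, b \colon [0, \pi] \to [-2\pi, 2\pi]$ be affine functions. Let $\xi \mapsto y_{\xi}$, $\xi \in [0, \pi]$, be continuous in $W$ and continuously differentiable in $L_2$, with the derivative $\dot y_{\xi}$. Extend $y_{\xi}$ and $\dot y_{\xi}$ to even $2\pi$-periodic functions. Then
$$
\Theta(\xi) := \int_{a(\xi)}^{b(\xi)} f(s) y_{\xi}(\xi - s) \, ds
$$
belongs to $W$, and almost everywhere
$$
\Theta'(\xi) = b' f(b) y_{\xi}(\xi - b) - a' f(a) y_{\xi}(\xi - a) + \int_a^b f(s) (\dot y_{\xi} + y_{\xi}')(\xi - s) \, ds,
$$
where the term of a constant limit of integration is omitted.
\end{lem}

\begin{proof}
The map $(\xi, \eta) \mapsto y_{\xi}(\eta - \cdot)$ into $L_2(-2\pi, 2\pi)$ has continuous partial derivatives. So $g_{\xi} := y_{\xi}(\xi - \cdot)$ is continuously differentiable in this space, with the derivative $(\dot y_{\xi} + y_{\xi}')(\xi - \cdot)$. Moreover, $g_{\xi}(s)$ is jointly continuous. We have
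$$
\Theta(\xi + h) - \Theta(\xi) = \int_{a(\xi)}^{b(\xi)} f \, (g_{\xi + h} - g_{\xi}) \, ds + \int_{b(\xi)}^{b(\xi + h)} f g_{\xi + h} \, ds - \int_{a(\xi)}^{a(\xi + h)} f g_{\xi + h} \, ds.
$$
The first term is $O(h)$ uniformly in $\xi$. Each of the others is bounded by a constant times the integral of $|f|$ over the same interval. Hence $\Theta$ is absolutely continuous. For almost every $\xi$, each nonconstant limit of integration is a Lebesgue point of $f$. Dividing by $h$ and letting $h \to 0$ at such $\xi$, we obtain the formula. Its right-hand side lies in $L_2$.
\end{proof}

\end{document}
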